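\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\haus{\mathcal{H}}
\def\Cper{C_{\rm per}}
\def\Cvol{C_{\rm vol}}
\def\comp{\subset\subset}
\def\eps{\varepsilon}
\def\res{\mathbin{\llcorner}}
\DeclareMathOperator{\curl}{curl}
\def\step#1#2{\par\vspace{5pt}\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of the Steiner property]{A short proof of the Steiner property for planar minimizing clusters with double density}
\author{Claude}
\date{Autonomous unpublished manuscript}

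\begin{document}

\begin{abstract}
Franceschi, Pratelli and Stefani proved that, under weak assumptions on two densities weighting volume and perimeter, the boundary of a minimal planar cluster consists of ${\rm C}^1$ or ${\rm C}^{1,\gamma}$ arcs which meet in threes at $120^\circ$. We give a short proof of their theorem, with the same hypotheses and the same exponent. It uses a single competitor, obtained by modifying the chambers modulo $2$ along closed curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with planar clusters which minimize a weighted perimeter under weighted volume constraints. The weights, or \emph{densities}, are lower semicontinuous functions $g,\,h:\R^2\to(0,+\infty)$. An \emph{$m$-cluster} $\E$ consists of sets $E_1,\dots,E_m\subseteq\R^2$ of locally finite perimeter, the \emph{chambers}, any two of which overlap in a Lebesgue null set. We write $\partial^*\E$ for the union of the reduced boundaries $\partial^*E_i$, and we set
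\[
|E|=\int_E g\,dx\,,\qquad |\E|=\big(|E_1|,\dots,|E_m|\big)\,,\qquad P(\E)=\int_{\partial^*\E}h\,d\haus^1\,.
\]
A cluster $\E$ with finite volumes and perimeter is \emph{minimal} if $P(\E)\leq P(\F)$ for every cluster $\F$ with $|\F|=|\E|$.

When $g\equiv h\equiv 1$, it is classical that a minimal cluster is bounded by regular arcs meeting in threes at equal angles, see~\cite{M94,Mag}. Franceschi, Pratelli and Stefani~\cite{FPS1} extended this to very general densities, including those of the Gaussian plane and, after a change of variables, of the Grushin plane. Our purpose is to give a simpler proof of their result. Its statement requires three definitions.

\begin{defn}[$\eta$-growth condition and $\eps-\eps^\beta$ property]\label{defge}
Let $\eta\geq 1$ and $0<\beta\leq 1$. The \emph{local $\eta$-growth condition} means that each bounded domain $D$ admits constants $\Cvol,\,R_\eta>0$ with $|B(x,r)|\leq\Cvol r^\eta$ whenever $B(x,r)\subseteq D$ and $r<R_\eta$.

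A cluster $\E$ has the \emph{$\eps-\eps^\beta$ property} if, for suitable $\bar\eps,\,R_\beta,\,\Cper>0$, to each $x\in\R^2$ and each $\eps\in\R^m$ with $|\eps|\leq\bar\eps$ there corresponds a cluster $\F$ with
\[
\bigcup\nolimits_i F_i\Delta E_i\comp\R^2\setminus B(x,R_\beta)\,,\quad |\F|=|\E|+\eps\,,\quad P(\F)\leq P(\E)+\Cper|\eps|^\beta\,.
\]
For $0<t\leq\bar\eps$, the best constant in the last inequality over the range $|\eps|\leq t$ is denoted by $\Cper[t]$. It is a nondecreasing function of $t$.
\end{defn}

\begin{defn}[Steiner property]\label{defst}
Let $\partial\E$ be the closure of $\partial^*\E$. The cluster $\E$ has the \emph{Steiner property} if $\partial\E$ is a locally finite network of ${\rm C}^1$ arcs, every junction is the endpoint of exactly three arcs whose tangents form angles of $120^\circ$, and all the points of $\partial\E$ other than the junctions lie in $\partial^*\E$.
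\end{defn}

\begin{defn}[Dini property]
A nondecreasing function $\varphi\geq 0$, defined for small positive arguments, has the \emph{$1/2$-Dini property} if the series $\sum_n\sqrt{\varphi(C^{-n})}$ converges for all $C>1$. A function is \emph{locally $1/2$-Dini continuous} if its modulus of continuity on each bounded set has this property.
\end{defn}

\begin{thm}[Steiner regularity, \cite{FPS1}]\label{main}
Suppose that $h$ is locally $1/2$-Dini continuous, that the local $\eta$-growth condition holds, and that $\E$ is a minimal cluster with the $\eps-\eps^\beta$ property. Suppose also that one of the following holds:
\begin{enumerate}[(i)]
\item $\eta\beta>1$;
\item $\eta\beta=1$, and $t\mapsto\Cper[t]$ has the $1/2$-Dini property.
\end{enumerate}
Then $\E$ has the Steiner property. In case {\rm (i)}, if $h$ is locally $\alpha$-H\"older, the arcs are of class ${\rm C}^{1,\gamma}$, where $\gamma=\frac12\min\{\eta\beta-1,\,\alpha\}$.
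\end{thm}

Let us compare our argument with the existing ones. The proof in~\cite{FPS1} slices the cluster with circles. It goes through a weighted isoperimetric inequality, an upper density bound, an induction producing circles with at most three boundary points, a no-island lemma, a lower bound for the distance between triple points, and two alignment lemmas. The Euclidean proof in~\cite[Chapter~30]{Mag}, see also~\cite{CLM}, rests on blow-up, the classification of minimizing cones, and the regularity theory for almost minimal boundaries. There is also a regularity theory for one-dimensional almost minimal sets~\cite{M94b,Dav,Mei,DLM}, in which the competitors are deformations or connected sets, rather than clusters. None of these ingredients is used here. Besides standard real and complex analysis, we only need three textbook facts on ${\rm BV}$ functions and sets of finite perimeter, which are stated in Section~\ref{s:tools} and do not involve minimality.

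The closest earlier argument is Morgan's, for the Euclidean plane and for smooth surfaces~\cite[Theorem~2.3]{M94} (see also the account in~\cite[Section~2]{Wang}). The idea of ruling out short cycles, so that only finitely many boundary curves remain, comes from there. Boundary curves are also used in~\cite{ANP} for a single set, and in~\cite{FPS2} for anisotropic clusters. Our Lemma~\ref{loops} is a weak form of a classical decomposition theorem, see~\cite[4.2.25]{Fed} and~\cite{ACMM}, and we include its short proof. The volumes are restored as in~\cite{FPS1}. The passage from the comparison with chords to ${\rm C}^1$ regularity is a standard dyadic argument, compare~\cite{Cam,DLM}, and the angle condition comes from the usual Fermat point comparison.

What makes the proof short is Lemma~\ref{competitor}, in which each chamber is modified separately, modulo $2$, and disjointness is restored afterwards at no cost. This is in the spirit of the description of clusters as flat chains with coefficients in a group~\cite{Fle,Whi}. It allows us to replace a piece of boundary by segments without knowing what these segments cross. In particular, we can prove that the arcs are regular up to the junctions before knowing how many of them meet there, or how close they come to each other.

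\subsection{Plan of the paper}

After the outline in Section~\ref{s:scheme}, Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}. The tools and the competitor are in Section~\ref{s:tools}, the topological structure of the boundary is in Section~\ref{s:junctions}, the regularity and the angles are in Section~\ref{s:interface}, and Section~\ref{s:conclusion} concludes.

\subsection{Scheme of the proof}\label{s:scheme}

Up to a null set, the boundary of any bounded planar set of finite perimeter is a countable union of closed curves with finite total length. Conversely, any closed curve bounds, modulo $2$, a set $G$. Replacing a chamber $E_i$ by $E_i\Delta G$ erases the part of the curve which lies on $\partial^*E_i$, and adds the rest. This gives our competitor, which is used three times.

First, we erase a fixed fraction of a short closed curve in the boundary, and add nothing. Hence there are no such curves, and it follows that near each point the boundary is a star with finitely many branches. Second, we replace a piece of a branch by its chord. Hence arc and chord have almost the same length, and the parallelogram identity gives the ${\rm C}^1$ or ${\rm C}^{1,\gamma}$ regularity up to the center of the star. Third, we replace the initial parts of two branches by three segments. Hence any two branches form an angle of at least $120^\circ$, and so there are at most three of them.

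\section{Proof of the main result}\label{sec:proof}

Throughout this section, $g$, $h$ and $\E$ are as in Theorem~\ref{main}.

\subsection{Some definitions and technical tools}\label{s:tools}

Balls are open, and ``a.e.'' refers to $\haus^1$. Until Section~\ref{s:conclusion}, equalities and inclusions involving reduced boundaries are meant up to $\haus^1$-null sets. We use the following facts.

\begin{enumerate}[(a)]
\item \emph{De Giorgi--Federer structure theorem} \cite[Theorems~3.59 and~3.61]{AFP}. If $E$ has locally finite perimeter, then $|D\chi_E|=\haus^1\res\partial^*E$. The blow-up of $E$ is a half-plane at every point of $\partial^*E$, and it is $\emptyset$ or $\R^2$ at a.e.\ other point.
\item \emph{Approximation} \cite[Theorem~3.42]{AFP}, \cite[Theorem~13.8]{Mag}. A bounded set $E$ of finite perimeter is the $L^1$ limit of smooth, uniformly bounded open sets $E^n$ with $\haus^1(\partial E^n)\to\haus^1(\partial^*E)$.
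\item \emph{Traces} \cite[Theorem~3.77]{AFP}. If $w\in{\rm BV}(\R^2)$ and $S$ is $1$-rectifiable, then at a.e.\ point of $S$ the blow-up of $w$ takes constant values $w^+,\,w^-$ on two complementary half-planes, and $|Dw|\res S=|w^+-w^-|\,\haus^1\res S$.
\end{enumerate}

Sets of locally finite perimeter form an algebra, and
\begin{equation}\label{boole}
\partial^*(E\Delta F)=\partial^*E\,\Delta\,\partial^*F\,,\qquad \partial^*(E\setminus F)\subseteq\partial^*E\cup\partial^*F\,.
\end{equation}
To see this, apply (a) to the four sets involved, and note that the symmetric difference of two half-planes bounded by lines through the origin is never a half-plane.

A \emph{curve} is a Lipschitz map $c:[a,b]\to\R^2$, and we denote its image by the same letter. Its \emph{multiplicity} is $N_c(y)=\#c^{-1}(y)$. By the area formula, $\int_a^b f(c)|c'|\,dt=\int fN_c\,d\haus^1$ for every Borel function $f\geq0$. An \emph{arc} is an injective curve with unit speed. A \emph{loop} is a closed curve with unit speed and positive length such that $N_c\leq 1$ a.e.; thus a loop may have self-intersections. The length of an arc or of a loop equals the $\haus^1$ measure of its image. For $\phi\in{\rm C}^1_c(\R^2;\R^2)$ we write $\int_c\phi=\int_a^b\phi(c)\cdot c'\,dt$ and $\curl\phi=\partial_1\phi_2-\partial_2\phi_1$.

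The first two lemmas are well known and have nothing to do with clusters.

\begin{lem}[Boundaries are made of loops]\label{loops}
If $E\subseteq\R^2$ is a bounded set of finite perimeter, then $\partial^*E$ is, up to an $\haus^1$-null set, the union of at most countably many loops with finite total length.
\end{lem}
\begin{proof}
Take $E^n$ as in (b). Parametrize the components of $\partial E^n$, with $E^n$ on their left, by closed curves $c^n_k:[0,1]\to\R^2$ with constant speeds $\ell^n_1\geq\ell^n_2\geq\dots$, and complete this finite list with curves constantly equal to $0$. Then $\ell^n_k\leq C/k$, with $C$ independent of $n$. Along a subsequence, each $c^n_k$ converges uniformly to a closed curve $c_k$, and the derivatives converge weakly* in $L^\infty$. Set $N=\sum_kN_{c_k}$. By the lower semicontinuity of length and Fatou's lemma,
\begin{equation}\label{mass}
\int N\,d\haus^1=\sum\nolimits_k{\rm length}(c_k)\leq\haus^1(\partial^*E)\,.
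\end{equation}
For $\phi\in{\rm C}^1_c(\R^2;\R^2)$, Green's formula reads $\int_{E^n}\curl\phi\,dx=\sum_k\int_{c^n_k}\phi$. Constant fields have zero integral along closed curves, so the $k$-th term has modulus at most ${\rm Lip}(\phi)\,C^2/k^2$. By dominated convergence,
\[
\int_E\curl\phi\,dx=\sum\nolimits_k\int_{c_k}\phi\leq\int|\phi|\,N\,d\haus^1\,.
\]
Taking the supremum over the fields with $|\phi|\leq1$ supported in a given open set, we find that $\haus^1\res\partial^*E\leq N\haus^1$ on open sets, hence on Borel sets. By~\eqref{mass} the two measures are equal, that is, $N=\chi_{\partial^*E}$ a.e. It remains to discard the constant curves $c_k$ and to parametrize the others by arc length.
\end{proof}

\begin{lem}[Closed curves are boundaries]\label{fill}
For every closed curve $c$ in a ball $B$ there is a set $G\comp B$ of finite perimeter such that $\{N_c=1\}\subseteq\partial^*G\subseteq c$, up to $\haus^1$-null sets.
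\end{lem}
\begin{proof}
Let $w(z)=\frac1{2\pi i}\int_c\frac{d\zeta}{\zeta-z}$ be the winding number of $c$ around $z\notin c$. It is integer valued, locally constant off $c$, zero outside the convex hull of $c$, and integrable by Fubini's theorem. It satisfies Green's formula
\[
\int w\curl\phi\,dx=\int_c\phi\qquad\forall\,\phi\in{\rm C}^1_c(\R^2;\R^2)\,.
\]
(Integrate along $c$ the Cauchy--Pompeiu formula $f(\zeta)=\frac1\pi\int\frac{\bar\partial f(z)}{\zeta-z}\,d\mathcal L^2(z)$ for $f=\phi_1-i\phi_2$, and take real parts.) Hence $w\in{\rm BV}(\R^2)$ and, by the area formula, $|Dw|$ agrees with $\haus^1$ on $S=\{N_c=1\}$. By (c), the traces $w^\pm$ are then consecutive integers at a.e.\ point of $S$.

Let $G$ be the set where $w$ is odd. It has finite perimeter, because $\chi_G={\rm dist}(w,2\Z)$ is a Lipschitz function of $w$. Its blow-up is a half-plane at a.e.\ point of $S$, and $\chi_G$ is locally constant off $c$. We conclude by (a).
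\end{proof}

We now turn to the cluster. Theorem~\ref{main} is local, so we study $\E$ near an arbitrary point, which after a translation is the origin. Let $D=B(0,1)$, let $\Cvol$ and $R_\eta$ be the corresponding constants, and let $h_{\rm min}>0$ and $\omega_h$ be the infimum and the modulus of continuity of $h$ in $D$. For small $r>0$ we define
\begin{equation}\label{omega}
\begin{split}
\omega(r)&=\frac1{h_{\rm min}}\Big(\omega_h(2r)+\Cper[2\Cvol r^\eta]\,(2\Cvol)^\beta\,r^{\eta\beta-1}\Big)\,,\\
\xi(r)&=\sum_{j\geq0}\sqrt{\omega(2^{-j}r)}\,.
\end{split}
\end{equation}
Both functions are nondecreasing. The series converges: the first term of $\omega$ is handled by the $1/2$-Dini continuity of $h$, and the second by the factor $r^{\eta\beta-1}$ in case~(i) and by the assumption on $\Cper[t]$ in case~(ii). Consequently $\omega(r)$ and $\xi(r)$ tend to $0$ as $r\to0$. Moreover,
\begin{equation}\label{holder}
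\xi(r)\leq Cr^\gamma\qquad\text{if $\eta\beta>1$ and $h$ is locally $\alpha$-H\"older,}
\end{equation}
because in this case $\omega(r)=O(r^{2\gamma})$. We fix once and for all $R>0$ such that
\begin{equation}\label{choiceR}
R<\min\{1/2,\,R_\beta,\,R_\eta\}\,,\qquad 2\Cvol R^\eta\leq\bar\eps\,,\qquad\omega(R)<2^{-m}\,.
\end{equation}

For $1\leq i\leq m$, let $K_i$ be the union of the loops given by Lemma~\ref{loops} for the set $E_i\cap D$, and let $K=K_1\cup\dots\cup K_m$. Inside $D$, and up to null sets, $K_i=\partial^*E_i$ and $K=\partial^*\E$. The \emph{type} of a point $y\in K$ is the nonempty set $\{i:\,y\in K_i\}$. A Borel subset of $K$ is \emph{pure} if almost all its points have the same type.

The next lemma is the only place where minimality is used. We will need it only with one or two curves.

\begin{lem}[The competitor]\label{competitor}
Let $B=B(x,r)$ with $|x|<R$ and $r\leq R$, and let $Y\subseteq B$ be a finite, possibly empty, union of segments. Let $c_1,\dots,c_q$ be closed curves in $B\cap(K\cup Y)$ such that $\sum_kN_{c_k}\leq1$ a.e.\ outside $Y$. If $X_k\subseteq K\cap c_k$ are pure sets and $X=\bigcup_kX_k$, then
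\begin{equation}\label{key}
\haus^1(X)\leq\big(1+\omega(r)\big)\haus^1(Y)+r\,\omega(r)\,.
\end{equation}
\end{lem}
\begin{proof}
Let $I_k$ be the type of a.e.\ point of $X_k$, and let $G_k\comp B$ be the set which Lemma~\ref{fill} associates with $c_k$. Define $A_i$ as the symmetric difference of $E_i$ and of all those $G_k$ for which $i\in I_k$. By~\eqref{boole}, $B\cap\partial^*A_i\subseteq K\cup Y$.

Almost every $y\in X_k\setminus Y$ lies in $\partial^*G_k$ and in no other $\partial^*G_l$. If $i\in I_k$, then $y$ also lies in $\partial^*E_i$, and the two boundaries cancel by~\eqref{boole}. If $i\notin I_k$, then $y\notin\partial^*E_i$, and $G_k$ does not enter the definition of $A_i$. In both cases $y\notin\partial^*A_i$. Therefore $B\cap\partial^*A_i\subseteq(K\setminus X)\cup Y$ for every $i$.

The sets $A_i$ may overlap, so we put $E'_i=A_i\setminus\bigcup_{j<i}A_j$. This defines a cluster $\E'$ which agrees with $\E$ outside a compact subset of $B$. By the second formula in~\eqref{boole}, we still have
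\begin{equation}\label{newbdry}
B\cap\partial^*\E'\subseteq(K\setminus X)\cup Y\,.
\end{equation}

It remains to restore the volumes. The vector $\eps=|\E|-|\E'|$ satisfies $|\eps|\leq2|B|\leq t$, where $t=2\Cvol r^\eta\leq\bar\eps$. The $\eps-\eps^\beta$ property provides a cluster $\F$, equal to $\E$ in $B(x,R_\beta)\supseteq\overline B$, with $|\F|=|\E|+\eps$ and $P(\F)\leq P(\E)+\Cper[t]\,t^\beta$. The cluster which equals $\E'$ in $B$ and $\F$ elsewhere has volume $|\E|$ and perimeter $P(\E')+P(\F)-P(\E)$. By minimality, $P(\E)-P(\E')\leq\Cper[t]\,t^\beta$. Setting $\lambda=\inf_Bh$ and using~\eqref{newbdry}, we get
\[
\lambda\,\haus^1(X)-\big(\lambda+\omega_h(2r)\big)\haus^1(Y)\leq\int_Xh\,d\haus^1-\int_Yh\,d\haus^1\leq\Cper[t]\,t^\beta\,.
\]
Dividing by $\lambda\geq h_{\rm min}$ and recalling~\eqref{omega}, we obtain~\eqref{key}.
\end{proof}

\subsection{Finitely many branches}\label{s:junctions}

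In this section we apply Lemma~\ref{competitor} with $Y=\emptyset$, and we deduce the topology of $K$ near the origin.

\begin{lem}[No short loops]\label{noloops}
Every loop $c\subseteq K$ which meets $B(0,R)$ is longer than $R$.
\end{lem}
\begin{proof}
Suppose that $c$ has length $\ell\leq R$ and passes through $x\in B(0,R)$, so that $c\subseteq B(x,\ell)$. There are fewer than $2^m$ types, hence $c$ contains a pure set $X$ with $\haus^1(X)\geq2^{-m}\ell$. Lemma~\ref{competitor}, with the single curve $c$ and $Y=\emptyset$, gives $2^{-m}\ell\leq\ell\,\omega(\ell)$. This contradicts~\eqref{choiceR}.
\end{proof}

\begin{prop}[The boundary is a star]\label{star}
There are $n\geq0$, $0<\delta\leq R/2$ and pure arcs $\sigma_1,\dots,\sigma_n:[0,\delta]\to K$, starting at the origin and otherwise disjoint, whose union coincides with $K$ in a neighborhood of the origin. Moreover $n\neq1$, and if $n=2$ then $\sigma_1\cup\sigma_2$ is pure.
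\end{prop}
\begin{proof}
We proceed in three steps.
\step{I}{The branches.}
The loops which form $K_1,\dots,K_m$ have finite total length, so by Lemma~\ref{noloops} only finitely many of them meet $B(0,R)$. Let $c$ be one of these, coming from $K_i$, and extend it periodically; the period exceeds $R$. If $c(t_0)=0$, then $c$ is injective on $[t_0-R/2,\,t_0+R/2]$, since otherwise its restriction to a subinterval would be a loop forbidden by Lemma~\ref{noloops}. Hence there are finitely many such $t_0$ in a period, and each of them gives two arcs
\[
t\mapsto c(t_0+t)\,,\qquad t\mapsto c(t_0-t)\,,\qquad 0\leq t\leq R/2\,,
\]
which meet only at the origin. We call these arcs \emph{branches of $K_i$}. For every $0<\delta\leq R/2$, the image under $c$ of the complement of the intervals $(t_0-\delta,\,t_0+\delta)$ is compact and misses the origin. Thus
\begin{equation}\label{germ}
\text{near $0$, the set $K_i$ is the union of its branches restricted to $[0,\delta]$.}
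\end{equation}

\step{II}{Two branches coincide until their last meeting.}
Let $\sigma$ and $\tau$ be branches, possibly of different sets $K_i$, with $\sigma(s)=\tau(t)\neq0$. Put $S=\sigma([0,s])$ and $T=\tau([0,t])$. If $S\not\subseteq T$, let $(a,b)$ be a component of the open set $\{u\in(0,s):\,\sigma(u)\notin T\}$. Then $\sigma(a),\,\sigma(b)\in T$. The arc $\sigma|_{[a,b]}$, followed by the part of $T$ from $\sigma(b)$ to $\sigma(a)$, is a loop in $K\cap B(0,R)$ of length at most $R$, which is impossible. So $S\subseteq T$. By symmetry $S=T$, and comparing lengths we get $s=t$. The same argument now applies at every point of $S\setminus\{0\}$, hence $\sigma=\tau$ on $[0,s]$.

\step{III}{The types.}
By Step~II, if $\delta$ is small then any two branches, restricted to $[0,\delta]$, either coincide or meet only at the origin. Let $\sigma_1,\dots,\sigma_n$ be the distinct restrictions, and let $I_k\neq\emptyset$ be the set of those $i$ for which $\sigma_k$ comes from a branch of $K_i$. By~\eqref{germ}, all the points of $\sigma_k\setminus\{0\}$ close to the origin have type $I_k$. So, after decreasing $\delta$, each $\sigma_k$ is pure, and by~\eqref{germ} the union of these arcs still coincides with $K$ near the origin. Finally, the branches of $K_i$ come in pairs meeting only at the origin, so each element of $I_k$ also belongs to some $I_l$ with $l\neq k$. This excludes $n=1$, and forces $I_1=I_2$ if $n=2$.
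\end{proof}

\subsection{Interface regularity}\label{s:interface}

We now apply Lemma~\ref{competitor} twice more, first with $Y$ equal to one segment and then with $Y$ made of three segments.

\begin{prop}[${\rm C}^{1,\gamma}$ regularity]\label{regular}
Every pure arc $\sigma$ in $K\cap B(0,R)$ of length at most $R$ is ${\rm C}^1$ up to its endpoints, and
\begin{equation}\label{modulus}
|\sigma'(t)-\sigma'(s)|\leq4\,\xi(t-s)\qquad\text{for all $s<t$.}
\end{equation}
\end{prop}
\begin{proof}
For an interval $J=[s,t]$ of length $r$ in the domain of $\sigma$, set $v_J=(\sigma(t)-\sigma(s))/r$, so that $|v_J|\leq1$. The arc $X=\sigma(J)$ and its chord $Y$ form a closed curve in the ball of radius $r$ centered at $\sigma(\frac{s+t}2)$. Lemma~\ref{competitor} gives $r\leq(1+\omega(r))\,r|v_J|+r\,\omega(r)$, whence
\[
1-|v_J|\leq2\,\omega(r)\,.
\]
If $J'$ and $J''$ are the two halves of $J$, in either order, then $v_J=(v_{J'}+v_{J''})/2$. By the parallelogram identity,
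\[
|v_{J'}-v_J|^2=\frac{|v_{J'}|^2+|v_{J''}|^2}2-|v_J|^2\leq1-|v_J|^2\leq4\,\omega(r)\,.
\]
Suppose that $\sigma$ is differentiable at $s$ and at $t$. We apply the last estimate to the intervals $[s,\,s+2^{-j}r]$ for $j\geq0$, take square roots and sum, obtaining $|\sigma'(s)-v_J|\leq2\,\xi(r)$. In the same way $|\sigma'(t)-v_J|\leq2\,\xi(r)$. Thus~\eqref{modulus} holds for $s,\,t$ in a set of full measure. Since $\xi(r)\to0$ as $r\to0$, the derivative extends from this set to a continuous function on the whole closed interval, which still satisfies~\eqref{modulus}. Being Lipschitz, $\sigma$ is a primitive of this function.
\end{proof}

In particular, each arc of Proposition~\ref{star} has a unit tangent vector $e_k=\sigma_k'(0)$ at the origin.

\begin{lem}[The $120^\circ$ property]\label{angles}
In Proposition~\ref{star} one has $n\leq3$. If $n=3$, then $e_k\cdot e_l=-1/2$ for all $k\neq l$.
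\end{lem}
\begin{proof}
Consider any two of the arcs, say $\sigma_1$ and $\sigma_2$. Given $p\in\R^2$ with $|p|<1$ and $0<t\leq\delta$, let $Y$ be the union of the segments joining $tp$ to $0$, to $\sigma_1(t)$ and to $\sigma_2(t)$. For $k=1,\,2$, let $X_k=\sigma_k([0,t])$, and let $c_k$ be the closed curve which runs along $X_k$, goes straight to $tp$, and then straight back to $0$. Lemma~\ref{competitor} in the ball $B(0,2t)$ gives
\[
2t\leq\big(1+\omega(2t)\big)\Big(t|p|+|\sigma_1(t)-tp|+|\sigma_2(t)-tp|\Big)+2t\,\omega(2t)\,.
\]
Dividing by $t$ and letting $t\to0$, we get $2\leq|p|+|e_1-p|+|e_2-p|$. For $p=s(e_1+e_2)$ with $s>0$ small, the right-hand side is
\[
2+s\,|e_1+e_2|-s\,|e_1+e_2|^2+O(s^2)\,.
\]
Hence $|e_1+e_2|\leq1$, that is, $e_1\cdot e_2\leq-1/2$. Since this holds for every pair of arcs,
\[
0\leq\Big|\sum\nolimits_ke_k\Big|^2=n+\sum\nolimits_{k\neq l}e_k\cdot e_l\leq n-\frac{n(n-1)}2=\frac{n(3-n)}2\,.
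\]
So $n\leq3$, and for $n=3$ all the inequalities $e_k\cdot e_l\leq-1/2$ must be equalities.
\end{proof}

\subsection{Conclusion}\label{s:conclusion}

It only remains to pass from the set $K$ to the boundary $\partial\E$.

\begin{proof}[Proof of Theorem~\ref{main}]
By the definition of reduced boundary, every point of $\partial^*E_i$ lies in the support of $|D\chi_{E_i}|$. Therefore $\partial\E$ is the support of $\haus^1\res\partial^*\E$. Near the origin, this measure is the restriction of $\haus^1$ to the union of the arcs $\sigma_1,\dots,\sigma_n$ of Proposition~\ref{star}. Hence $\partial\E$ coincides exactly with this union in a neighborhood of the origin. If $0\in\partial\E$, then $n=2$ or $n=3$, by Proposition~\ref{star} and Lemma~\ref{angles}.

If $n=2$, then $\sigma_1\cup\sigma_2$ is a single pure arc through the origin, of length $2\delta\leq R$, and it is ${\rm C}^1$ by Proposition~\ref{regular}. In a small rectangle around the origin it is thus a ${\rm C}^1$ graph, and each $\chi_{E_i}$ is essentially constant on either side of it. The two constants differ for some $i$, because $0\in\partial\E$. Hence $0\in\partial^*\E$.

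If $n=3$, then three arcs issue from the origin. They are ${\rm C}^1$ up to the origin by Proposition~\ref{regular}, and they form angles of $120^\circ$ by Lemma~\ref{angles}.

The origin was an arbitrary point, so every point of the closed set $\partial\E$ has a neighborhood of one of these two kinds, and finitely many such neighborhoods cover any bounded part of $\partial\E$. Consequently the junctions and the arcs are locally finite, and $\E$ has the Steiner property. Finally, if $\eta\beta>1$ and $h$ is locally $\alpha$-H\"older, then~\eqref{modulus} and~\eqref{holder} show that the arcs are ${\rm C}^{1,\gamma}$, up to the junctions, with $\gamma=\frac12\min\{\eta\beta-1,\,\alpha\}$.
\end{proof}

\end{document}
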